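# Exact weak-coupling renormalization of the next-nearest-neighbor hopping in the 2D Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions change the diagonal hopping $t'$ that one reads off the Fermi surface of the two-dimensional Hubbard model. We obtain the leading change, $t'_{\rm eff}-t'=\kappa U^2$, in closed form and with proved error bounds in two limits. Near half-filling and for small $t'$, $\kappa$ is asymptotically proportional to the distance from the van Hove density times a squared logarithm. Hole doping therefore generates a negative $t'$, while at half-filling a bare $t'$ is reduced in magnitude. At low density $\kappa$ tends to $5(t-4t')/[3072\pi^2t(t+2t')]$, so the generated hopping has the opposite sign. We also show that the coupling at which second-order theory changes the Fermi surface topology vanishes as $|\ln|1-n||^{-3/2}$ when $n\to1$. This corrects a published extrapolation to a finite value.

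## I. Introduction

Tight-binding fits to cuprate Fermi surfaces require a hopping $t'$ along the plaquette diagonals, and the fitted value is often used as a bare parameter. Duffy and Moreo [1] warned against this practice. Their Monte Carlo data indicated that repulsion makes $t'$ less visible at half-filling, and that hole doping produces a negative $t'$ even when the Hamiltonian has none. Later simulations also find that interactions make the Fermi surface more hole-like [2,3]. None of these works gives a formula for the effect.

In weak coupling the deformation starts at order $U^2$, and it has been studied by numerical integration [4–6]. At $t'=0$ its sign appears to change at a density between 0.6 and 0.7 [5,6]. Zlatić, Schotte and Schliecker [4] argued that an arbitrarily small $U$ changes the topology as $n\to1$. Halboth and Metzner [5] concluded instead, by extrapolation, that the required coupling stays finite.

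Analytical work has used local approximations to the band [7] or patches around the saddle points [8,9], and Ref. [9] proposes that the Fermi level is pinned to these points. Feldman and Salmhofer [10] proved $\ln^2$ singularities in derivatives of the self-energy for a model saddle. To our knowledge, the deformation itself has not been evaluated exactly for the lattice band.

In this paper we evaluate it near half-filling and at low density. Section II defines the effective hopping. The self-energy near half-filling is obtained in Section III and converted into a law for $t'_{\rm eff}$ in Section IV. Section V treats the topology, Section VI the dilute limit, and Section VII contains the conclusions. Three estimates are proved in the Appendix.

## II. The model

We consider

$$H=\sum_{k\sigma}[e(k)-\mu]\,c^\dagger_{k\sigma}c_{k\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow},\qquad e=\epsilon+t'\phi,$$

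with $\epsilon=-2(\cos k_x+\cos k_y)$ and $\phi=-4\cos k_x\cos k_y$. We set $t=1$ and assume $|t'|<1/2$. Write $\xi=e-\mu$. Momentum integrals are normalized to one, and $f\lesssim g$ means $f\le Cg$ for a constant $C$.

At temperature $T>0$ and density $n$, we locate the Fermi surface by ${\rm Re}\,G^{-1}(k,i\pi T)=0$. Let $k_N$ be its crossing with the zone diagonal and $k_A$ its crossing with the path $\Gamma$–$X$–$M$, where $X=(\pi,0)$ and $M=(\pi,\pi)$. We define $t'_{\rm eff}$ by requiring that one contour of $\epsilon+t'_{\rm eff}\phi$ pass through both points. Subtracting the two Fermi surface equations gives

$$t'_{\rm eff}-t'=\frac{{\rm Re}\,\Sigma(k_A,i\pi T)-{\rm Re}\,\Sigma(k_N,i\pi T)}{\phi(k_A)-\phi(k_N)}.$$

For each $T>0$, the perturbation series of the infinite-volume Green function converges at small $|U|$, uniformly in $k$ and locally uniformly in $\mu$ [11]. Through second order only one diagram depends on $k$. Its real part is $U^2$ times

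$$-\iint_{k_1,k_2}\big[(1-f_1)(1-f_2)f_3+f_1f_2(1-f_3)\big]\frac{\Delta}{\Delta^2+\pi^2T^2}.\tag{1}$$

Here $k_3=k_1+k_2-k$, $\Delta=\xi_1+\xi_2-\xi_3$, and the $f_i$ are Fermi functions.

To take $T\to0$, put $D=\sum_i|\xi_i|$. Each product in (1) is at most $e^{-W/T}$, where $W$ sums $|\xi_i|$ over its factors smaller than $1/2$. Also $D\le|\Delta|+2W$. The integrand is therefore bounded by $2/D$.

The critical points of $e$ are nondegenerate, so the Morse lemma gives

$${\rm vol}\{|\xi|\le E\}\lesssim E\ln(2+1/E).\tag{2}$$

Hence $1/D$ is integrable uniformly in $k$ and $\mu$, and (1) converges to the continuous function

$$S(k)=-\frac14\iint\frac{N(s_1,s_2,s_3)}{D},\qquad N=s_1+s_2-s_3-s_1s_2s_3,\tag{3}$$

where $s_i={\rm sgn}\,\xi_i$. Since $e$ is strictly monotonic on both paths, the interacting Fermi points tend to the free ones as $U\to0$. Thus, for the full model at fixed density,

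$$\kappa(n,t'):=\lim_{T\to0}\lim_{U\to0}\frac{t'_{\rm eff}-t'}{U^2}=\frac{S(k_A)-S(k_N)}{\phi(k_A)-\phi(k_N)}.\tag{4}$$

From now on $\mu$, $k_A$ and $k_N$ take their free values at $T=0$.

## III. Self-energy near half-filling

Set $k_x=\pi+u-v$ and $k_y=u+v$. The torus $u,v\in\mathbb R/2\pi\mathbb Z$ covers the zone twice, and $k_3=k_1+k_2-k$ keeps its form. Then

$$\epsilon=4\sin u\sin v,\qquad \xi=\epsilon+m-4t'd^2,\qquad d^2=\sin^2u+\sin^2v.$$

The parameter $m=4t'-\mu$ is the saddle energy measured from the Fermi level. The nesting vector $Q$ acts as $u\to u+\pi$. We use the abbreviations

$$\eta=|m|+|t'|,\qquad L=\ln\frac1\eta,\qquad L_m=\ln\frac1{|m|},\qquad \ell(a)=\ln\frac1{|\sin a|},$$

together with $x=\ell(u)$, $y=\ell(v)$ and

$$P(x,y)=\int_0^{L_m}\min(x,L_m-s)\min(y,s)\,ds,$$

$$A(b)=\frac{{\rm artanh}\,|\sin(b/2)|}{|\sin(b/2)|},\qquad F(v)=A(v)+A(v+\pi).$$

**Theorem 1.** *Let $\eta$ be small and $m\neq0$. Uniformly for $k$ on the Fermi surface or $k=X$,*

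$$S(k)=-\frac{m\,P(x,y)}{8\pi^4}+O(|m|L^2+\eta L^{3/2}).\tag{5}$$

*If also $d(k)\ge d_0$ for a fixed $d_0>0$, and $|\sin u|\le|\sin v|$, then*

$$S(k)=-\frac{m\,L_m^2\,F(v)}{16\pi^4}+O(\eta L).\tag{6}$$

The proof uses the following three estimates from the Appendix. Let $S_0$ be (3) at $m=t'=0$, and let $\sigma={\rm sgn}\,\epsilon$. Let $\mathcal W(E)$ be the set of $(k_1,k_2)$ on which all three $|\epsilon(k_i)|\le E$. The Lindhard function of the nested band is

$$\chi(q)=\int_p\frac{1-\sigma(p)\sigma(p+q)}{2(|\epsilon(p)|+|\epsilon(p+q)|)}.$$

**Lemma 1.** ${\rm vol}\,\mathcal W(E)\lesssim E^2\min\{\ln(2/d(k)),\ \ln(2+1/E)\}$, *and* $\int_{\mathcal W(E)}d(k_i)^2\lesssim E^2$.

**Lemma 2.** $|S_0(k)|\lesssim|\epsilon(k)|(1+x)(1+y)$.

**Lemma 3.** *For $q=(a,b)$ in the coordinates $(u,v)$, we have $\chi\lesssim(1+\ell(a))(1+\ell(b))$. If $|a|\le3\pi/4$, then*

$$\chi(a,b)=\frac{\ell(a)A(b)}{2\pi^2}+O(1+\ell(b)).$$

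### A. Linearization in the Fermi sea

Let $\delta n=\theta(-\xi)-\theta(-\epsilon)$ and $h=\min\{\ln(2/d(k)),L\}$. We first prove

$$S(k)=S_0(k)+\int_{k'}\delta n(k')\,\Phi(k-k')+O(|m|Lh+\eta Lh^{1/2}),\tag{7}$$

where $\Phi(q)=2\chi(q)-\chi(q+Q)$. The kernel is the usual second-order Landau function [12]; the work lies in bounding the remainder.

Since $|\xi-\epsilon|\le8\eta$, the function $\delta n$ is supported in $\mathcal B=\{|\epsilon|\le8\eta\}$, whose volume is $O(\eta L)$. Put $D_0=\sum_i|\epsilon(k_i)|$ and $D_\eta=\max(D_0,\eta)$. Below, $\sum_E$ runs over the $O(L)$ dyadic scales between $\eta$ and the bandwidth.

(i) Replace $D$ by $\max(D,\eta)$ in $S$, and $D_0$ by $D_\eta$ in $S_0$. For $E\le\eta$, Eq. (2) and Lemma 1 bound the volume of $\{D\le E\}$ by

$$V(E)\lesssim\min(E^2\ln^2E,\ \eta^2h).$$

The same holds for $D_0$. The error is at most a constant times $V(\eta)/\eta+\int_0^\eta V\,dE/E^2$. Splitting the integral at $E=\eta h^{1/2}/L$ gives $O(\eta Lh^{1/2})$.

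(ii) Replace $\max(D,\eta)$ by $D_\eta$. The two are comparable and differ by at most $3|m|+4|t'|\sum_i d(k_i)^2$. By both parts of Lemma 1, the error is

$$\lesssim\sum_E(|m|h+|t'|)\lesssim|m|Lh+\eta L.$$

(iii) Insert $s_i=\sigma_i-2\delta n(k_i)$ in $N$. A term with at least two factors $\delta n$ is supported on a set of volume $O(\eta^2L^2)$. It contributes

$$\lesssim\sum_E\min(\eta^2L^2/E,\ Eh)\lesssim\eta Lh^{1/2}.$$

(iv) In a term linear in $\delta n(k_i)$, remove $|\epsilon(k_i)|$ from $D_\eta$. The integrand changes by $O(\eta/D_\eta^2)$. The set $\{k_i\in\mathcal B,\ D_\eta\le E\}$ has volume

$$\lesssim\min(E^2h,\ \eta EL^2)\le E^{3/2}(\eta h)^{1/2}L,$$

so the error is again $O(\eta Lh^{1/2})$. Now remove the cutoff $\eta$ from the denominator. The estimate in (i) applies unchanged, because $k_i\in\mathcal B$.

The linear part of $-N/4$ is

$$\tfrac12\delta n(k_1)(1-\sigma_2\sigma_3)+\tfrac12\delta n(k_2)(1-\sigma_1\sigma_3)-\tfrac12\delta n(k_3)(1+\sigma_1\sigma_2).$$

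Each of the first two terms produces $\chi(k-k')$. The third produces $-\chi(k-k'+Q)$, because $\sigma(p+Q)=-\sigma(p)$ and $\delta n$ is even. This proves (7).

### B. Subleading terms

Take $k$ on the Fermi surface with $|\sin u|\le|\sin v|$, and apply Lemma 2.

- If $|t'|d^2\le|m|$, then $|\epsilon|\le5|m|$ and $|S_0|\lesssim|m|L_m^2\lesssim|m|L^2+\eta$.
- Otherwise $|\epsilon|\lesssim\eta\sin^2v$, and $|S_0|\lesssim\eta\sin^2v\,(L+y)(1+y)\lesssim\eta L$.

When $d\ge d_0$ we have $y=O(1)$, so $|S_0|\lesssim\eta L$ in both cases. Also $S_0(X)=0$.

Next write $\delta n=\delta n_1+\delta n_2$, with $\delta n_1=\theta(-\epsilon-m)-\theta(-\epsilon)$. On the support of $\delta n_2$ we have $|\epsilon+m|\le4|t'|d^2$. In the region $|\sin u'|\le|\sin v'|$, this confines $u'$ at fixed $v'$ to a set of length $O(\eta|\sin v'|)$. By Lemma 3, that region contributes to (7) at most a constant times

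$$\int dv'\,\eta|\sin v'|\,(L+\ell(v'))(1+\ell(v-v'))\lesssim\eta L.$$

The mirror region is treated in the same way.

It remains to compute $I=\int\delta n_1\Phi$. At fixed $v'$, the function $\delta n_1$ equals $-{\rm sgn}\,m$ on two intervals of $u'$ and vanishes elsewhere. One interval ends at $0$ and the other at $\pi$, and both have length

$$w(v')=\arcsin\min\{1,\ |m|/(4|\sin v'|)\}.$$

We use an elementary averaging rule. Suppose $|u|\le\pi/4$, and $J\subset[-\pi/2,\pi/2]$ is an interval of length $w$ within distance $O(w)$ of the origin. Then

$$\frac1w\int_J\big|\ell(u-u')-\min\{\ell(u),\ln(1/w)\}\big|\,du'=O(1).\tag{8}$$

Indeed, if $|u|\gg w$ then $|u-u'|$ is comparable to $|u|$. Otherwise one rescales both variables by $w$.

### C. Sides of the Fermi surface

Let $d\ge d_0$. By symmetry we may take $u=O(\eta)$, so that $x\ge L-O(1)$. Put $b=v-v'$, and note that $\chi(a+\pi,b)=\chi(a,b+\pi)$.

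By Lemma 3, the coefficient of $\ell(u-u')/2\pi^2$ in $\Phi$ is $2A(b)-A(b+\pi)$ on the first interval. On the second it is $2A(b+\pi)-A(b)$. The two add up to $F(b)$, and (8) gives

$$I=-\frac{{\rm sgn}\,m}{8\pi^4}\int_0^{2\pi}dv'\,w\Big[\min\{x,\ln(1/w)\}F(v-v')+O(1+\ell(v-v'))\Big].$$

The function $F$ has period $\pi$ and is smooth except for a logarithm at multiples of $\pi$. Since $v$ stays away from these points, $\int w\,|F(v-v')-F(v)|\,dv'\lesssim|m|$. Replacing $F(v-v')$ by $F(v)$ and dropping the remainder therefore costs $O(|m|L_m)=O(\eta L)$.

Finally,

$$\int_0^{2\pi}w\min\{x,\ln(1/w)\}\,dv'=|m|\int_0^{L_m}\min(x,L_m-s)\,ds+O(|m|L_m)=\tfrac12|m|L_m^2+O(\eta L),$$

where we used $|m|(L_m-x)_+^2\lesssim\eta$. Since $h=O(1)$ here, (6) follows.

### D. Corners of the Fermi surface

Let $|u|,|v|\le\pi/4$. Divide the torus into four square cells centered at the saddles. Write $k'$ as a saddle plus $(\tilde u,\tilde v)$, and put $a=u-\tilde u$, $b=v-\tilde v$.

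For $|b|\le3\pi/4$ we have $A(b)=O(1)$ and $A(b+\pi)=\ell(b)+O(1)$. Lemma 3 gives

$$\Phi=\frac{c\,\ell(a)\ell(b)}{2\pi^2}+O(1+\ell(a)+\ell(b)).$$

Here $c=-1$ in the cells at $(0,0)$ and $(\pi,\pi)$, and $c=2$ in the other two. Each cell contains two quadrants of the support of $\delta n_1$, so the coefficients $c$ of the eight quadrants sum to 4.

Cut a quadrant into strips $e^{-j-1}<|\tilde v|\le e^{-j}$ with $0\le j\le L_m$. Strip $j$ has area

$$\tfrac14|m|\big[1+O(e^{-2j}+e^{2(j-L_m)})\big].$$

On it $w$ varies by a bounded factor, and $\ln(1/w)=L_m-j+O(1)$. Applying (8) in both variables, the mean of $\ell(a)\ell(b)$ over the strip is

$$\min(x,L_m-j)\min(y,j)+O(L_m).$$

The two remaining ends of the quadrant have area $O(|m|)$ and contribute $O(|m|L_m)$. Summing over strips, the quadrant integral of $\ell(a)\ell(b)$ is $\frac14|m|[P+O(L_m^2)]$. The integral of the remainder in $\Phi$ is $O(|m|L_m^2)$. Therefore

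$$I=-\frac{4}{4\pi^2}\cdot\frac1{2\pi^2}\cdot\frac m4\,P+O(|m|L_m^2).$$

With $h\le L$ in (7), this is (5). The other corners follow by symmetry. Away from all corners $P=O(L_m^2)$, and (5) follows from (6). ∎

Summarizing, the self-energy is of order $mL_m^2$ along the sides of the Fermi surface and grows to order $mL_m^3$ at its corners.

## IV. Effective hopping versus density

We now express (4) through the density, which is the quantity fixed in Ref. [1].

**Theorem 2.** *Let $\zeta=|1-n|+|t'|$ and $\Lambda=\ln(1/\zeta)$. As $\zeta\to0$,*

$$\kappa(n,t')=\frac{\Lambda^2}{256\pi^2}\Big[n-1-\frac{8t'}{\pi^2}+O(\zeta\Lambda^{-1/2})\Big].\tag{9}$$

*Proof.* By continuity we may assume $m\ne0$. Direct integration gives

$$P=\tfrac12L_mxy\quad\text{if }x+y=L_m,\qquad P(\infty,\infty)=\tfrac16L_m^3.\tag{10}$$

Bounded shifts of $x$ and $y$ change $P$ by $O(L_m^2)$. At $k_A$ we have $x=y=L_m/2+O(1)$, so $P=L_m^3/8+O(L_m^2)$. Equation (6) bounds $S(k_N)$, and $\phi(k_A)-\phi(k_N)=4+O(\eta)$. Hence

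$$\kappa=-\frac{mL_m^3}{256\pi^4}+O(|m|L^2+\eta L^{3/2}).\tag{11}$$

For the density, the eight quadrants give $\int\delta n_1=-mL_m/2\pi^2+O(|m|)$. To find $\int\delta n_2$, consider the sides near $u=0$ and $u=\pi$, with $|\sin v|\ge\eta^{1/4}$. There the term $-4t'd^2$ moves the Fermi line outward by $t'|\sin v|(1+O(\eta^{1/2}))$. The mirror sides contribute equally, and the rest has area $O(\eta^{3/2})$ by Section III B. Thus $\int\delta n_2=4t'/\pi^2+O(\eta^{3/2})$, and

$$n-1-\frac{8t'}{\pi^2}=-\frac{mL_m}{\pi^2}+O(|m|+\eta^{3/2}).\tag{12}$$

Put $r=L_m-L=\ln(\eta/|m|)$. Then

$$|m|L_m(L_m^2-L^2)\lesssim|m|(L^2r+r^3)\lesssim(|m|\eta)^{1/2}L^2+\eta\lesssim|m|L^{5/2}+\eta L^{3/2}.$$

Equation (12) implies $|m|L\lesssim\zeta$ and $\eta\lesssim\zeta\lesssim\eta L$, so that $\Lambda=L+O(\ln L)$. Substitution in (11) proves (9). ∎

By (12), $1+8t'/\pi^2$ is the van Hove density to leading order. Restoring $t$, the leading $U^2$ terms in the two cases studied in Ref. [1] are

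$$t'_{\rm eff}\simeq-\frac{U^2}{256\pi^2t}\,(1-n)\ln^2|1-n|\qquad(t'=0),$$

$$t'_{\rm eff}\simeq t'\Big[1-\frac{U^2}{32\pi^4t^2}\ln^2\frac{t}{|t'|}\Big]\qquad(n=1).$$

The sign at $t'=0$ does not depend on our choice of fitting points. On the side joining $(\pi,0)$ to $(0,\pi)$ we have $v=k_y$, and

$$F=\sum_{j\ge0}\frac{(1+\cos k_y)^j+(1-\cos k_y)^j}{2^j(2j+1)}.$$

This is a series with positive coefficients in $\cos^2k_y=\phi/4$. By (6), any two fixed inequivalent points on the side give $t'_{\rm eff}<0$ at small hole doping.

The two effects reported in Ref. [1] are thus instances of one law, which moves the Fermi surface toward the saddle points from either side.

## V. Fermi surface topology

Take $t'=0$ and $n<1$, so that $m>0$. At fixed density, second-order theory displaces the Fermi surface outward by

$$\delta k_F=U^2\,\frac{\langle S\rangle-S(k)}{|\nabla\epsilon|},$$

where $\langle S\rangle$ is the average with weight $\delta(\xi)$ [5]. Halboth and Metzner define $U_c(n)$ as the coupling at which this displacement carries $k_A$ to $X$.

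**Corollary.** *As $n\to1^-$,*

$$U_c(n)=8\sqrt6\,\pi^2\,t\,\big|\ln(1-n)\big|^{-3/2}\,(1+o(1))\longrightarrow0.\tag{13}$$

*Proof.* On the Fermi surface $x+y=L_m+\ln4$. In each quadrant the weight is $dy/(4|\cos u\cos v|)$, which is uniform in $y$ up to a measure of bounded mass. By (10), $\langle P\rangle=L_m^3/12+O(L_m^2)$. Equation (5) then gives

$$\langle S\rangle-S(k_A)=\frac{mL_m^3}{192\pi^4}\big(1+O(L_m^{-1})\big),\qquad \langle S\rangle-S(X)=\frac{mL_m^3}{96\pi^4}\big(1+O(L_m^{-1})\big).$$

The distance from $k_A$ to $X$ is $\sqrt m\,(1+O(m))$, and the velocity at $k_A$ is $2\sqrt m\,(1+O(m))$. Hence $U_c^2\sim384\pi^4/L_m^3$. Finally, $L_m\sim|\ln(1-n)|$ by (12). ∎

One may instead solve the Fermi surface equation directly at $X$, that is, $m+U^2[S(X)-\langle S\rangle]=0$. This gives $U^2\sim96\pi^4/L_m^3$, so the critical coupling is asymptotically one half of (13). Halboth and Metzner reported a discrepancy of about a factor of 2 with Ref. [4] at $n=0.97$, and attributed it to this difference of procedure.

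The finite limit of $U_c$ stated in Ref. [5] is therefore incorrect, and second-order theory behaves as argued in Ref. [4]. We do not claim a change of topology in the full model at (13), since higher orders are expected to matter already at $UL_m^2\sim1$.

## VI. Low density

At low density the Fermi surface is nearly circular, and $t'$ shows up in its fourfold warping. Here $t'$ need not be small.

**Theorem 3.** *For fixed $|t'|<1/2$, as $n\to0$,*

$$\kappa(n,t')=\frac{5\,(1-4t')}{3072\,\pi^2\,(1+2t')}+O\big(n\ln(1/n)\big).\tag{14}$$

*Proof.* In polar coordinates,

$$e(k)-e(0)=\gamma k^2+c_0k^4+c_4k^4\cos4\theta+O(k^6),\qquad\gamma=1+2t',\quad c_4=-\frac{1-4t'}{48}.$$

Define $k_F$ by $\mu-e(0)=\gamma k_F^2$, so that $n\sim k_F^2/2\pi$. With $n_i=\theta(-\xi_i)$, Eq. (3) reads

$$S={\rm Re}\iint\frac{n_3-n_1n_3-n_2n_3+n_1n_2}{i0+\xi_3-\xi_1-\xi_2}.$$

*Reduction to the Fermi sea.* In the term $n_3$, put $k'=k_3$, $K=k+k'$ and $E=e(k)+e(k')-2e(K/2)$. At fixed small $K$, the pair energy has a single nondegenerate minimum. The integral over $k_1$ is therefore $\rho(K,E)\ln E+R(K,E)$, with $\rho$ and $R$ smooth and $\rho(0,0)=1/(8\pi\gamma)$.

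By the symmetry of the square, $\rho$ and $R$ are linear in $|K|^2$ and $E$ up to $O(k_F^4)$. After integration over $k'$, these linear terms depend on the direction of $k$ only at order $k_F^6\ln k_F$.

Now measure momenta in units of $k_F$ and energies in units of $2\gamma k_F^2$. Treating momenta as complex numbers, the band becomes $|k|^2/2+\lambda\,{\rm Re}\,k^4$ with $\lambda=c_4k_F^2/2\gamma$. The omitted terms are an isotropic one of order $k_F^2$ and a remainder $O(k_F^4)$. Up to a constant and $O(k_F^6\ln k_F)$,

$$S=\frac{k_F^2}{2\gamma(2\pi)^4}\int_{\rm sea}d^2k'\,\big[\pi\ln E-2Y(q,\omega)-Y(q,-\omega)\big].\tag{15}$$

Here $q=k-k'$, $\omega=e(k)-e(k')$, and

$$Y(q,\omega)={\rm Re}\int_{\rm sea}\frac{d^2p}{\omega+i0-e(p+q)+e(p)}.$$

*Justification of the expansion.* Over the sea, the variable $[e(p+q)-e(p)]/|q|$ has a density on an interval $[z_-,z_+]$. By the Morse lemma at the two endpoints, this density is $\sqrt{(z_+-z)(z-z_-)}$ times a smooth function. Its Hilbert transform is smooth on the closed interval, jointly with the parameters. To see this, rescale the interval to $[-1,1]$ and use

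$${\rm PV}\!\int_{-1}^1\frac{\sqrt{1-z^2}\,g(z)}{r-z}\,dz=\pi r\,g(r)+\int_{-1}^1\sqrt{1-z^2}\;\frac{g(z)-g(r)}{r-z}\,dz.$$

Both arguments $\pm\omega/|q|$ in (15) lie in this interval, since the denominators vanish at $p=k'$ and $p=-k$, respectively. So $Y$ can be expanded to first order, with an integrable remainder $O(k_F^4/|q|)$. The quantity $E/|q|^2$ is smooth and positive, so its logarithm can be expanded as well. At this order the isotropic term contributes only a constant.

*The function $Y$.* Let $\vartheta$ be the direction of $q$ and $r=\omega/|q|-|q|/2$. With $T_j$ and $U_j$ the Chebyshev polynomials, for $|r|<1$ we have

$${\rm PV}\!\int_0^{2\pi}\frac{\cos4\alpha\,d\alpha}{\cos\alpha-r}=2\pi U_3(r),\qquad{\rm PV}\!\int_{|p|<1}\frac{{\rm Re}\,p^j\,d^2p}{r-{\rm Re}\,p}=\frac{2\pi T_{j+1}(r)}{j+1}.$$

At $\lambda=0$ this gives $Y=2\pi(\omega/|q|^2-1/2)$. The first-order correction has two parts, each a multiple of $2\pi\lambda\cos4\vartheta/|q|$.

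- The displacement $-\lambda\cos4\theta$ of the boundary gives the multiple $U_3$.
- The change of the denominator gives $-(4U_3+6|q|U_2+4|q|^2U_1+|q|^3)$. This follows by differentiating the second identity in $r$.

Their sum is

$$\delta Y=-2\pi\lambda\cos4\vartheta\Big[\frac{24\omega^3}{|q|^4}-\frac{12\omega^2}{|q|^2}-\frac{12\omega}{|q|^2}+2\omega\Big].\tag{16}$$

*The outer integral.* Substitute $k=p-\lambda\bar p^3$, and likewise for $k'$. To first order this map preserves area and turns the band into $|p|^2/2$, so the sea becomes the unit disk. By reflection symmetry, each first-order term is proportional to $\cos4\theta$. It suffices to evaluate it at $p=1$.

Write $p-p'=z=2s\cos\psi\,e^{i\psi}$, with $0<s<1$ and $|\psi|<\pi/2$. Then $\omega=2s(1-s)\cos^2\psi$ and $d^2p'=4s\cos^2\psi\,ds\,d\psi$. Using $E=|q|^2/4+\lambda\,{\rm Re}(3K^2q^2/4+q^4/8)$ and $K=2-z+O(\lambda)$, we find

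$$\delta\ln|q|^2=-2\lambda\,\frac{{\rm Re}(3z^2-3z^3+z^4)}{|z|^2},\qquad\delta\ln E=\lambda\,\frac{{\rm Re}(6z^2-6z^3+\frac32z^4)}{|z|^2}.$$

The identity $\int\cos^j\psi\cos j\psi\,d\psi=\pi/2^j$ yields, for $j=2,3,4$,

$$\int\frac{{\rm Re}\,z^j}{|z|^2}\,d^2p'=\frac\pi j,\qquad\int\frac{\omega\,{\rm Re}\,z^j}{|z|^4}\,d^2p'=\frac{\pi}{2j(j-1)}.$$

Hence $\delta\int\ln E=11\pi\lambda/8$ and $\delta\int\omega/|q|^2=13\pi\lambda/12$. From (16),

$$\int\big[2\delta Y(q,\omega)+\delta Y(q,-\omega)\big]=-2\pi\lambda\int d\psi\,\cos4\psi\,\Big(\frac43\cos^4\psi-12\cos^2\psi\Big)=-\frac{\pi^2\lambda}6.$$

The integral in (15) thus changes by $\pi^2\lambda\big(\frac{11}8-\frac{13}6+\frac16\big)\cos4\theta=-\frac58\pi^2\lambda\cos4\theta$. In the original units,

$$S={\rm const}-\frac{5\,c_4}{512\pi^2\gamma^2}\,k_F^4\cos4\theta+O(k_F^6\ln k_F).\tag{17}$$

Along the Fermi surface, $\phi$ varies as $(\frac1{12}-2c_4/\gamma)k_F^4\cos4\theta=k_F^4\cos4\theta/(8\gamma)$, up to $O(k_F^6)$. Inserting this and (17) in (4) proves (14). ∎

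In the dilute limit, interactions therefore multiply the warping by $1-5U^2/[512\pi^2(t+2t')^2]$ at this order. They move $t'_{\rm eff}$ toward $t/4$, where the warping vanishes.

The function $\kappa(n,0)$ is continuous, positive at small $n$ by (14), and negative just below $n=1$ by (9). This proves that it changes sign, as observed numerically in Refs. [5,6].

## VII. Conclusions

We obtained the exact $U^2$ renormalization of the Fermi surface value of $t'$ near half-filling and at low density. Equation (9) proves, in weak coupling, the dynamical generation of a negative $t'$ proposed in Ref. [1] and the reduction of $|t'|$ at half-filling. It also fixes the size of both effects. Equation (14) shows that the generated hopping has the opposite sign in the dilute gas. Equation (13) settles the disagreement between Refs. [4] and [5] on the limit of the second-order critical coupling.

These results concern the coefficient (4), in which $U\to0$ is taken before $T\to0$. They give no error bound at the couplings $U/t=4$–$8$ simulated in Ref. [1], and the logarithmic asymptotics are approached slowly. Within that scope, they give the correction that must be subtracted from a fitted $t'$ to recover the bare one.

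## Appendix: Estimates for the nested band

**Proof of Lemma 1.** We use rectangular sectors of the kind introduced by Rivasseau [13]. It suffices to take $E=2^{-J}\le1$. The set $\{|\epsilon|\le E\}$ is covered by

$$R_j=\{|\sin u|\le2^{-j},\ |\sin v|\le2^jE\},\qquad0\le j\le J.$$

Place the three momenta in rectangles whose ordered indices are $j\le j'\le j''$. Any two of the $u_i$ may serve as integration variables, and independently any two of the $v_i$. Choosing the two narrowest ranges each time bounds the volume by a constant times

$$2^{-j'-j''}\,2^{j+j'}E^2=2^{-(j''-j)}E^2.$$

With any one index fixed, the sum over the other two is $O(E^2)$.

Momentum conservation requires $|\sin u|\le3\cdot2^{-j}$ and $|\sin v|\le3\cdot2^{j''}E$. This leaves $O(1+x)$ values of $j$ and $O(1+y)$ values of $j''$, and never more than $J+1$ of either. Since $\min(x,y)\le\ln(2/d)$, the first bound follows. The second follows because $d^2\le4^{-j}+4^{j-J}$ on $R_j$, which has a bounded sum over $j$. ∎

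**Proof of Lemma 2.** Shifting $u_1$ by $\pi$, alone or together with $u_2$, reverses two of the signs $\sigma_i$ and preserves $D_0$. The terms of $N$ linear in the signs therefore integrate to zero, and

$$S_0=\frac14\int_0^\infty g_\tau*g_\tau*g_\tau\,d\tau,\qquad g_\tau=\sigma e^{-\tau|\epsilon|}.$$

The Fourier series of $g_\tau$ contains only $\sin pu\,\sin qv$ with $p$ and $q$ odd. Its coefficients are proportional to

$$b_{pq}=\int_0^{\pi/2}\sin qv\;I_p(4\tau\sin v)\,dv,\qquad I_p(z)=\int_0^{\pi/2}\sin pu\;e^{-z\sin u}\,du.$$

The second mean value theorem and $|\sin pu|\le pu$ give $|I_p|\lesssim\min(1/p,\ p/z^2)$. Hence $|b_{pq}|\lesssim1/\tau$.

Similarly $|I_p'|\lesssim p/z^3$. We also have $|I_p'|\lesssim1/p^2$, by two integrations by parts in $u$. The boundary terms vanish for odd $p$, and $\partial_u(\sin u\,e^{-z\sin u})$ has total variation bounded uniformly in $z$. So $I_p$ has total variation $O(1/p)$, and one integration by parts in $v$ gives $|b_{pq}|\lesssim1/(pq)$.

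It follows that $\int_0^\infty|b_{pq}|^3d\tau\lesssim(pq)^{-2}$, and

$$|S_0|\lesssim\sum_{p,q}\frac{|\sin pu\,\sin qv|}{p^2q^2}\lesssim|\sin u\sin v|\,(1+x)(1+y).\qquad∎$$

**Proof of Lemma 3.** By periodicity we may integrate over $0<u,v<\pi$. Substitute $r=\sin(u+a)/\sin u$ and $s=\sin(v+b)/\sin v$. Since $du/\sin u=|dr|/\sqrt{r^2-2r\cos a+1}$,

$$\chi=\frac1{4\pi^2}\iint_{rs<0}\frac{dr\,ds}{(1+|rs|)\sqrt{(r^2-2r\cos a+1)(s^2-2s\cos b+1)}}.$$

With $|r|=e^\alpha$ and $|s|=e^\beta$, this becomes $4\pi^2\chi=J(a,\pi-b)+J(\pi-a,b)$, where

$$J(a,c)=\iint\frac{g_a(\alpha)\,g_c(\beta)}{2\cosh\frac{\alpha+\beta}2}\,d\alpha\,d\beta,\qquad g_a(\alpha)=(2\cosh\alpha-2\cos a)^{-1/2}.$$

We have $\int g_a=2\ln(1/|\sin\frac a2|)+O(1)$ and $\int|\alpha|\,g_a=O(1)$. The first of these proves the general bound on $\chi$.

For $|a|\le3\pi/4$, it also gives $J(\pi-a,b)\lesssim1+\ell(b)$. Because $1/\cosh$ is Lipschitz, we may set $\alpha=0$ in the denominator of $J(a,\pi-b)$ at the same cost. Thus

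$$J(a,\pi-b)=\ell(a)\int\frac{g_{\pi-b}(\beta)}{\cosh(\beta/2)}\,d\beta+O(1+\ell(b)).$$

The substitution $z=\tanh(\beta/2)$ turns the last integral into

$$\int_{-1}^1\frac{dz}{\sqrt{\cos^2(b/2)+z^2\sin^2(b/2)}}=2A(b).\qquad∎$$

## References

[1] D. Duffy and A. Moreo, arXiv:cond-mat/9506083.

[2] W. Wu, M. S. Scheurer, S. Chatterjee, S. Sachdev, A. Georges and M. Ferrero, Phys. Rev. X **8**, 021048 (2018).

[3] F. Šimkovic, R. Rossi, A. Georges and M. Ferrero, arXiv:2209.09237.

[4] V. Zlatić, K. D. Schotte and G. Schliecker, Phys. Rev. B **52**, 3639 (1995).

[5] C. J. Halboth and W. Metzner, arXiv:cond-mat/9610216. They credit the first observation of the sign change to the thesis of P. Ossadnik (Köln, 1990).

[6] H. Nojiri, arXiv:cond-mat/9812358.

[7] R. Roldán, M. P. López-Sancho, F. Guinea and S.-W. Tsai, arXiv:cond-mat/0612368.

[8] V. Yu. Irkhin and A. A. Katanin, Phys. Rev. B **64**, 205105 (2001).

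[9] V. Yu. Irkhin, A. A. Katanin and M. I. Katsnelson, arXiv:cond-mat/0110516.

[10] J. Feldman and M. Salmhofer, arXiv:0706.1788.

[11] W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008).

[12] P. A. Frigeri, C. Honerkamp and T. M. Rice, arXiv:cond-mat/0204380.

[13] V. Rivasseau, J. Stat. Phys. **106**, 693 (2002).
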